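\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\bE}{\mathbf E}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\sgn}{sgn}

\title{A nearly logarithmic endpoint loss for the bilinear Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the loss in the restricted weak type $(1,1,1/2)$ inequality for the bilinear Hilbert transform is not doubly logarithmic. For sets of measure $\delta$ it is at least $\log(1/\delta)/C^{\log^*(1/\delta)}$, and the same holds for the bilinear maximal function. As a consequence, Bourgain's double recurrence theorem fails on $L\log^\sigma L\times L\log^{\sigma'}L$ whenever $\sigma+\sigma'<1$.
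\end{abstract}

\section{Introduction}

This article concerns the size of the bilinear Hilbert transform on functions which are barely better than integrable. We begin with the definitions. Fix two distinct nonzero integers $a$ and $b$. The bilinear Hilbert transform and the bilinear maximal function are
\begin{align*}
H(f,g)(x)&:=\mathrm{p.v.}\int_\R f(x+at)\,g(x+bt)\,\frac{dt}{t},\\
M(f,g)(x)&:=\sup_{r>0}\frac1{2r}\int_{-r}^r|f(x+at)\,g(x+bt)|\,dt .
\end{align*}
The choice $(a,b)=(-1,1)$ is called the symmetric case. The basic estimate is due to M.~Lacey and C.~Thiele \cite{LT}.

\begin{thm}\label{thm:LT}
Let $1<p,q\le\infty$ and $1/r=1/p+1/q$ with $2/3<r<\infty$. Then $H$ extends to a bounded operator from $L^p\times L^q$ into $L^r$.
\end{thm}

M.~Lacey treated $M$ for $2/3<r\le 1$ in \cite{La}. The line $r=2/3$ was studied by F.~Di Plinio and C.~Thiele \cite{DT}, and the weak type estimate on it was proved by F.~Di Plinio \cite{DP} and by B.~Hu \cite{Hu}. The recent preprints \cite{P1,P2} obtain the whole open range $r>1/2$, for the symmetric transform and for the maximal function.

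Attention has therefore moved to the corner $(p,q,r)=(1,1,1/2)$, where bilinear Calder\'on--Zygmund operators are of weak type \cite{GT,KS}. The operators $H$ and $M$ behave differently. I.~Assani and Z.~Buczolich \cite{AB} found $f,g\in L^1$ whose bilinear maximal function is not finite almost everywhere, and restricted weak type fails for $M$ as soon as one exponent is $1$ and the other is finite \cite{P2}. To measure the failure for $H$, one sets, as in \cite[Section 14.4]{P1},
$$
\mathcal D(\lambda):=\sup_{0<|E|,|E'|<\infty}\frac{\sqrt\lambda\;\bigl|\{x:\ |H(\one_E,\one_{E'})(x)|>\lambda\}\bigr|}{\sqrt{|E|\,|E'|}} .
$$
Restricted weak type $(1,1,1/2)$ would mean that $\mathcal D$ is bounded. N.~Alves and L.~Grafakos \cite{AG} disproved this, with a doubly logarithmic lower bound. We quote the present situation from \cite[Section 14.4]{P1}.

\begin{thm}\label{thm:known}
In the symmetric case, for every $\varepsilon>0$ and all small $\lambda$,
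$$
c\sqrt{\log\log(1/\lambda)}\le\mathcal D(\lambda)\le C_\varepsilon\lambda^{-\varepsilon}.
$$
\end{thm}

The quantitative behaviour of $\mathcal D$ is left open there, and we know of no larger lower bound. Two questions arise. Is the true loss governed by iterated logarithms, as the known examples allow? Does a little Orlicz integrability, such as a power of $\log\log L$, restore the estimates and the almost everywhere convergence which fail on $L^1\times L^1$?

We answer both questions in the negative. Below, $\log$ is the logarithm in base $2$, and $\log^*t$ is the number of times one must apply $\log$ to $t$ to obtain a number at most $1$. We put
$$
C_0:=2^{27},\qquad \mathcal L(t):=\frac{\log t}{C_0^{\,\log^*t}} .
$$
The denominator grows more slowly than every fixed iterate of the logarithm.

\begin{thm}\label{thm:main}
For every $0<\delta\le2^{-96}$ there are sets $E,E'\subset[-1,1]$ of measure at most $3\delta$ such that each of the inequalities
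$$
|H(\one_E,\one_{E'})(x)|>\delta^2\mathcal L(1/\delta),\qquad M(\one_E,\one_{E'})(x)>\delta^2\mathcal L(1/\delta)
$$
holds on a subset of $[-\frac12,\frac12]$ of measure at least $1/16$.
\end{thm}

For $0\le\sigma\le1$ we write $L\log^\sigma L$ for the Orlicz space with Young function $u\ln^\sigma(e+u)$.

\begin{cor}\label{cor:main}
The following statements hold for $H$, and also for $M$ with the corresponding definition of $\mathcal D$.
\begin{enumerate}
\item[(i)] For all small $\lambda$ we have $\mathcal D(\lambda)\ge\frac1{70}\sqrt{\mathcal L(1/\lambda)}$.
\item[(ii)] For $p>1$ close to $1$ and $p'=p/(p-1)$, the norm from $L^p\times L^p$ into $L^{p/2,\infty}$ is at least $c\,p'\,C_0^{-\log^*p'}$.
\item[(iii)] If $\sigma,\sigma'\ge0$ and $\sigma+\sigma'<1$, there is no bound from $L\log^\sigma L\times L\log^{\sigma'}L$ on $[-1,1]$ into $L^{r,\infty}([-\frac12,\frac12])$, for any $r>0$.
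\end{enumerate}
\end{cor}

The same example has an ergodic form. J.~Bourgain \cite{Bo2} proved that the averages below converge almost everywhere for bounded functions. For $(a,b)=(1,2)$ it is shown in \cite{AB} that they can diverge on $L^1\times L^1$.

\begin{thm}\label{thm:erg}
Let $T$ be an invertible ergodic measure preserving transformation of a nonatomic probability space $(X,\mu)$. Let $\sigma,\sigma'\ge0$ with $\sigma+\sigma'<1$. Then there are nonnegative $f\in L\log^\sigma L$ and $g\in L\log^{\sigma'}L$ such that
$$
\limsup_{n\to\infty}\ \frac1n\sum_{t=1}^n f(T^{at}x)\,g(T^{bt}x)=\infty\qquad\text{for almost every }x .
$$
\end{thm}

\begin{rem}
We prove only lower bounds. The exact order of $\mathcal D$ is not determined here, and the upper bound of Theorem \ref{thm:known} is not improved.
\end{rem}

\begin{rem}
Replacing the line by a torus whose coordinates run at widely separated speeds, and reversing speeds to create signs, is a device of J.~Bourgain \cite{Bo1}. Fast circle variables are also used for endpoint counterexamples to $H$ in \cite[Section 23]{P3}, together with an approximation argument like the one in Section \ref{sec:transfer}. Independence between bilinear averages is produced in \cite{AB} by means of coprime periods. Our additions are the block of Section \ref{sec:block} and the tree of Section \ref{sec:tree}. Among the results on $H$ and $M$ quoted above, the proofs use only the case $p=q=2$ of Theorem \ref{thm:LT}.
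\end{rem}

Let us describe the mechanism. Linear averages at successive scales behave like a martingale, so a factor which appears at one scale persists at all finer scales. For bilinear averages we construct a factor which is present on a prescribed interval of scales and equals $1$ on both sides of it. This factor has size about $Q$ with probability about $1/Q$, and it costs $\log Q$ in $\log(1/\delta)$. Placing about $Q$ such factors on disjoint intervals gives a gain $Q$ at a cost $Q\log Q$. Nesting the intervals removes nearly all of the extra $\log Q$.

The paper is organized as follows. Section \ref{sec:model} introduces model operators on a torus. We compute them on one block in Section \ref{sec:block}, and on a tree of blocks in Section \ref{sec:tree}, which gives the main theorem for the model. In Section \ref{sec:transfer} we pass to the line and to dynamical systems and complete the proofs.

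\section{Definition of the model operators}\label{sec:model}

We write $\T=\R/\Z$ and $e(u)=\exp(2\pi\ii u)$. Tori carry their Haar probability measure. The coordinates of $\xi\in\T^D$ are thought of as ordered from the slowest to the fastest.

\begin{df}
For $0\le j\le D$ and $F,G\in L^2(\T^D)$, the model average is
$$
A_j(F,G)(\xi):=\int_{\T^{D-j}}F(\xi+at)\,G(\xi+bt)\,dt_{j+1}\cdots dt_D,
$$
where $t=(0,\dots,0,t_{j+1},\dots,t_D)$. We say that the first $j$ coordinates are \emph{frozen} and that the others are \emph{averaged}.
\end{df}

The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Abound}
\|A_j(F,G)\|_1\le\|F\|_2\,\|G\|_2 .
\end{equation}
For trigonometric polynomials $P=\sum_\alpha p_\alpha e(\alpha\cdot\xi)$ and $P'=\sum_\beta p'_\beta e(\beta\cdot\xi)$ we have
\begin{equation}\label{eq:Afourier}
A_j(P,P')(\xi)=\sum_{(\alpha,\beta)\in\Sigma_j}p_\alpha\,p'_\beta\,e((\alpha+\beta)\cdot\xi),
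\end{equation}
where $\Sigma_j$ is the set of pairs such that $a\alpha_l+b\beta_l=0$ for all $l>j$.

\begin{df}
For $1\le j\le D$, with the convention $\sgn0=0$, the model singular integral is
$$
H_j(P,P')(\xi):=\pi\ii\sum_{(\alpha,\beta)\in\Sigma_j}\sgn(a\alpha_j+b\beta_j)\,p_\alpha\,p'_\beta\,e((\alpha+\beta)\cdot\xi).
$$
\end{df}

Let $\mathcal C_j$ be the conjugation in the variable $\xi_j$, that is, the Fourier multiplier $-\ii\sgn\alpha_j$. If the second function does not depend on $\xi_j$, the definition reduces to
\begin{equation}\label{eq:Hj}
H_j(F,G)=-\pi\sgn(a)\,A_j(\mathcal C_jF,G).
\end{equation}
We use \eqref{eq:Hj} to define $H_j(F,G)$ for all $F,G\in L^2$ with $G$ independent of $\xi_j$. For such pairs, \eqref{eq:Abound} yields
\begin{equation}\label{eq:Hbound}
\|H_j(F,G)\|_1\le\pi\,\|F\|_2\,\|G\|_2 .
\end{equation}

Here is the version of Theorem \ref{thm:main} for these operators. Its proof occupies the next two sections.

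\begin{prop}\label{prop:model}
Let $0<\delta\le2^{-96}$ and $\tau:=8\delta^2\mathcal L(1/\delta)$. There are an integer $D$, a set $J\subset\{1,\dots,D-1\}$ and Jordan measurable sets $\bE,\bE'\subset\T^D$ of measure $\delta$ with the following properties. The function $\one_{\bE'}$ does not depend on $\xi_j$ for any $j\in J$. Moreover, on a set of measure at least $1/2$,
$$
\max_{j\in J}A_j(\one_{\bE},\one_{\bE'})\ge\tau\qquad\text{and}\qquad\max_{j\in J}|H_j(\one_{\bE},\one_{\bE'})|\ge\tau .
$$
\end{prop}

\section{The study of the model operators on one block}\label{sec:block}

Let $Q\ge2$ be an integer. We use the Fej\'er kernel and its convolution square,
$$
\varphi_Q(u):=\sum_{|n|<Q}\Bigl(1-\frac{|n|}Q\Bigr)e(nu),\qquad\psi_Q:=\varphi_Q*\varphi_Q .
$$
Both are even, nonnegative and of mean $1$, and $\varphi_Q\le Q$. A tilde denotes the conjugate function.

\begin{lem}\label{lem:fejer}
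On the arc $I_Q:=[\frac1{8Q},\frac1{4Q}]$ we have $\psi_Q\ge Q/48$ and $\widetilde\psi_Q\ge Q/48$.
\end{lem}

\begin{proof}
We have
$$
\psi_Q(u)=1+2\sum_{n=1}^{Q-1}\Bigl(1-\frac nQ\Bigr)^2\cos2\pi nu,\qquad
\widetilde\psi_Q(u)=2\sum_{n=1}^{Q-1}\Bigl(1-\frac nQ\Bigr)^2\sin2\pi nu .
$$
For $u\in I_Q$ all the angles lie in $(0,\pi/2)$, so every term is nonnegative. Keep the terms with $n\le m:=\lfloor Q/2\rfloor$. For these,
$$
(1-n/Q)^2\ge\tfrac14,\qquad\cos2\pi nu\ge\tfrac1{\sqrt2},\qquad\sin2\pi nu\ge4nu\ge\tfrac n{2Q}.
$$
Hence $\psi_Q(u)\ge1+m/3\ge Q/6$. Likewise $\widetilde\psi_Q(u)\ge m(m+1)/(8Q)\ge3Q/128$, because $m(m+1)\ge(Q^2-1)/4\ge3Q^2/16$.
\end{proof}

\begin{df}
Let $U=[0,\frac12)$ and $V=[\frac12,1)$. The \emph{block of height $Q$} is the pair of functions of $(\kappa,\omega,s)\in\T^3$ given by
\begin{align*}
F_Q(\kappa,\omega,s)&:=1+\one_U(\omega)\bigl(\varphi_Q(\kappa+bs)-1\bigr),\\
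G_Q(\kappa,\omega,s)&:=1+\one_V(\omega)\bigl(\varphi_Q(as)-1\bigr).
\end{align*}
\end{df}

Both functions take values in $[0,Q]$ and have mean $1$, and $G_Q$ does not depend on $\kappa$. We put
$$
\rho(\omega):=\int_\T\one_U(\omega+at)\,\one_V(\omega+bt)\,dt,\qquad\theta:=\kappa+(b-a)s .
$$
The next lemma shows that the block is visible only when $\omega$ is averaged and $\kappa$ is frozen.

\begin{lem}\label{lem:block}
With the coordinates in the order $(\kappa,\omega,s)$, we have
$$
A_2(F_Q,G_Q)=1,\qquad A_1(F_Q,G_Q)=X,\qquad A_0(F_Q,G_Q)=1,
$$
and $A_1(\mathcal C_1F_Q,G_Q)=Y$, where
$$
X:=1-\rho(\omega)+\rho(\omega)\,\psi_Q(\theta),\qquad Y:=\rho(\omega)\,\widetilde\psi_Q(\theta).
$$
There is a set $\Gamma\subset\T^3$ of measure at least $1/(24Q)$ on which $X\ge Q/384$ and $Y\ge Q/384$.
\end{lem}

\begin{proof}
Since $ab$ is a nonzero integer, $abt$ is uniformly distributed on $\T$ when $t$ is. Thus $\varphi_Q(\kappa'+bs+abt)$ and $\varphi_Q(as+abt)$ have mean $1$ in $t$, and their product has mean $\psi_Q(\kappa'+(b-a)s)$. For all $\kappa',\kappa'',\omega',\omega''$ we obtain
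\begin{multline*}
\int_\T F_Q(\kappa',\omega',s+at)\,G_Q(\kappa'',\omega'',s+bt)\,dt\\
=1+\one_U(\omega')\,\one_V(\omega'')\bigl(\psi_Q(\kappa'+(b-a)s)-1\bigr).
\end{multline*}
If $\omega'=\omega''$ the right side is $1$, because $U$ and $V$ are disjoint. This gives $A_2$. Taking $\omega'=\omega+at_2$ and $\omega''=\omega+bt_2$ and integrating in $t_2$ gives $A_1$. Taking also $\kappa'=\kappa+at_1$ and integrating in $t_1$ gives $A_0$, since $\psi_Q$ has mean $1$. Finally $\mathcal C_1F_Q=\one_U(\omega)\,\widetilde\varphi_Q(\kappa+bs)$, and the same computation with $\widetilde\varphi_Q*\varphi_Q=\widetilde\psi_Q$ gives $Y$.

We have $0\le\rho\le1/2$ because $a\ne0$, and $\int\rho=1/4$ because $a\ne b$. Consequently $\rho\ge1/8$ on a set of measure at least $1/3$. Let
$$
\Gamma:=\{\rho(\omega)\ge1/8,\ \theta\in I_Q\}.
$$
Integrating first in $\kappa$ shows that $|\Gamma|\ge\frac13\cdot\frac1{8Q}$. The bounds for $X$ and $Y$ on $\Gamma$ follow from Lemma \ref{lem:fejer}.
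\end{proof}

\section{The study of the model operators on a tree of blocks}\label{sec:tree}

Let $Q_1,\dots,Q_k\ge2$ be integers and let $\Pi:=Q_1\cdots Q_k$. Consider the rooted tree of depth $k$ in which every vertex of depth $l-1$ has $48Q_l$ children. To each vertex $v$ of depth $l\ge1$ we attach its own coordinates $(\kappa_v,\omega_v,s_v)$ and the block $(F_v,G_v)$ of height $Q_l$ in these coordinates. We write $X_v,Y_v,\Gamma_v$ for the objects of Lemma \ref{lem:block}. The root carries no block and is omitted from all products. Set
$$
F:=\prod_vF_v,\qquad G:=\prod_vG_v .
$$
These functions have mean $1$, and $0\le F,G\le B$, where
\begin{equation}\label{eq:cost}
\log B=\sum_{l=1}^k48^l\,Q_1\cdots Q_l\,\log Q_l .
\end{equation}

We order the coordinates like a system of nested parentheses. Define a word $w(v)$ recursively by
$$
w(v):=\kappa_v\ w(v_1)\cdots w(v_m)\ \omega_v,
$$
where $v_1,\dots,v_m$ are the children of $v$; for a leaf, $w(v)=\kappa_v\,\omega_v$. The list of coordinates starts with the words of the children of the root, one after another. All the $s_v$ come afterwards, in any order.

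For a leaf $v$, let $j(v)$ be the position of $\kappa_v$ in this list, and let $J$ be the set of these positions. The function $G$ does not depend on $\xi_j$ for $j\in J$.

\begin{lem}\label{lem:tree}
On a set of measure at least $1/2$ there is an index $j\in J$, depending on the point, such that
$$
A_j(F,G)\ge384^{-k}\,\Pi\qquad\text{and}\qquad|H_j(F,G)|\ge384^{-k}\,\Pi .
$$
\end{lem}

\begin{proof}
Fix a leaf $v$ and let $j=j(v)$. Different blocks use different coordinates, so the integral defining $A_j(F,G)$ is a product over the vertices $v'$. Every $s_{v'}$ is averaged. If $v'$ is $v$ or an ancestor of $v$, then $\kappa_{v'}$ is frozen and $\omega_{v'}$ is averaged. For every other $v'$, the coordinates $\kappa_{v'}$ and $\omega_{v'}$ are both frozen or both averaged. Lemma \ref{lem:block} and \eqref{eq:Hj} therefore give
$$
A_j(F,G)=X_v\prod_{v'\prec v}X_{v'},\qquad|H_j(F,G)|=\pi\,|Y_v|\prod_{v'\prec v}X_{v'},
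$$
where the products run over the strict ancestors of $v$.

Call a vertex $v'$ \emph{open} if $(\kappa_{v'},\omega_{v'},s_{v'})\in\Gamma_{v'}$. These events are independent. By the last formulas, both inequalities of the lemma hold whenever a leaf and all its ancestors other than the root are open.

Let $p_l$ be the probability that a given vertex of depth $l$ is joined to a leaf by a descending path whose vertices, apart from the first, are all open. Then $p_k=1$. If $p_l\ge1/2$, independence gives
$$
1-p_{l-1}\le\Bigl(1-\frac{p_l}{24Q_l}\Bigr)^{48Q_l}\le\exp(-2p_l)<\frac12 .
$$
Hence $p_0\ge1/2$.
\end{proof}

It remains to choose the heights so that the cost \eqref{eq:cost} is almost proportional to the gain $\Pi$.

\begin{proof}[Proof of Proposition \ref{prop:model}]
Given an integer $Q\ge2$, put $Q_1=Q$ and $Q_{l+1}=\lceil\log Q_l\rceil$, and stop at the first index $k=k(Q)$ with $Q_k=2$. Since $\lceil\log\lceil y\rceil\rceil=\lceil\log y\rceil$ for $y>1$, the number $Q_l$ is the ceiling of the $(l-1)$-th iterated logarithm of $Q$. Thus $k=\log^*Q$. Write $\Pi(Q)=Q_1\cdots Q_k$. We have $\log Q_l\le Q_{l+1}$ for $l<k$ and $\log Q_k=1$, so \eqref{eq:cost} gives
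$$
\log B\le k(Q)\,48^{k(Q)}\,\Pi(Q).
$$

Take the largest $Q$ for which the right side is at most $\log(1/\delta)$. It exists because the right side is at least $Q$, and equals $96$ for $Q=2$. Then $\delta B\le1$ and $1\le k\le\log^*(1/\delta)$.

When $Q$ is replaced by $Q+1$, each of $Q_1,\dots,Q_k$ increases by at most $1$, and at most one further term, equal to $2$, appears. Hence $k(Q+1)\le k+1$ and $\Pi(Q+1)\le2^{k+1}\Pi(Q)$. By the maximality of $Q$,
$$
\log(1/\delta)<(k+1)\,96^{k+1}\,\Pi(Q)\le192^{2k}\,\Pi(Q).
$$
Since $384\cdot192^2<2^{24}$, we conclude that
\begin{equation}\label{eq:gain}
384^{-k}\,\Pi(Q)\ge2^{-24k}\log(1/\delta)\ge8\,\mathcal L(1/\delta).
\end{equation}

To obtain characteristic functions, append two last coordinates $u,u'\in[0,1)$ to the list and define
$$
\bE:=\{u<\delta F\},\qquad\bE':=\{u'<\delta G\}.
$$
These sets have measure $\delta$, because $\delta F,\delta G\le1$. They are Jordan measurable, because $F$ and $G$ are piecewise continuous. For $j\in J$ the coordinates $u$ and $u'$ are averaged, and each occurs in only one of the two functions. Averaging in them replaces $\one_\bE$, $\mathcal C_j\one_\bE$ and $\one_{\bE'}$ by $\delta F$, $\delta\,\mathcal C_jF$ and $\delta G$. Therefore
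$$
A_j(\one_\bE,\one_{\bE'})=\delta^2A_j(F,G),\qquad H_j(\one_\bE,\one_{\bE'})=\delta^2H_j(F,G).
$$
Lemma \ref{lem:tree} and \eqref{eq:gain} finish the proof.
\end{proof}

\section{From the model operators to the line and to dynamical systems}\label{sec:transfer}

In this section $\delta,\tau,D,J,\bE,\bE'$ are as in Proposition \ref{prop:model}, and $I:=[-\frac12,\frac12]$. A small parameter $\eta>0$ will be chosen in terms of $\tau$, $J$, $a$ and $b$ only.

Let $P$ and $P'$ be Fej\'er means of $\one_\bE$ and $\one_{\bE'}$ which approximate them within $\eta$ in $L^2(\T^D)$. Then $0\le P,P'\le1$, and $P'$ does not depend on $\xi_j$ for $j\in J$. By \eqref{eq:Abound}, \eqref{eq:Hbound} and Chebyshev's inequality, if $\eta$ is small enough then
\begin{equation}\label{eq:poly}
\max_{j\in J}A_j(P,P')\ge\frac\tau2\quad\text{and}\quad\max_{j\in J}|H_j(P,P')|\ge\frac\tau2
\end{equation}
on a set $\Omega\subset\T^D$ of measure at least $3/8$.

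For signs $\epsilon\in\{-1,1\}^D$ and a large integer $N$, put
$$
\Lambda:=(\epsilon_1N,\epsilon_2N^2,\dots,\epsilon_DN^D).
$$
Suppose that $\gamma\in\Z^D$ is nonzero and that $\gamma_j$ is its last nonzero coordinate. Then
\begin{equation}\label{eq:lex}
\gamma\cdot\Lambda=\epsilon_j\gamma_jN^j(1+o(1))\qquad(N\to\infty).
\end{equation}
It follows that, for every compact interval $K$ and every Riemann integrable function $\Phi$ on $K\times\T^D$,
\begin{equation}\label{eq:equi}
\lim_{N\to\infty}\int_K\Phi(x,x\Lambda)\,dx=\int_K\int_{\T^D}\Phi(x,\xi)\,d\xi\,dx .
\end{equation}
Indeed, for $\Phi=\phi(x)e(\gamma\cdot\xi)$ this is the Riemann--Lebesgue lemma. It extends to continuous $\Phi$ by uniform approximation, and then to Riemann integrable $\Phi$ by approximation from above and below.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\chi\in C_c^\infty((-1,1))$ with $0\le\chi\le1$, with $\chi=1$ on $[-\frac34,\frac34]$, and with $\|\chi-\one_{[-1,1]}\|_2\le\eta$. Define
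\begin{gather*}
E:=\{y\in[-1,1]:\ y\Lambda\in\bE\},\qquad E':=\{y\in[-1,1]:\ y\Lambda\in\bE'\},\\
f(y):=\chi(y)P(y\Lambda),\qquad g(y):=\chi(y)P'(y\Lambda).
\end{gather*}
By \eqref{eq:equi}, for every $\epsilon$ and all large $N$,
\begin{equation}\label{eq:close}
|E|,\,|E'|\le3\delta,\qquad\|\one_E-f\|_2\le3\eta,\qquad\|\one_{E'}-g\|_2\le3\eta .
\end{equation}

\medskip\noindent\emph{Step 1: the limit of $H(f,g)$.}
Let $h_x(t):=\chi(x+at)\chi(x+bt)$. The pair of frequencies $(\alpha,\beta)$ contributes to $H(f,g)(x)$ the term
$$
p_\alpha\,p'_\beta\,e\bigl((\alpha+\beta)\cdot x\Lambda\bigr)\ \mathrm{p.v.}\!\int h_x(t)\,e(\nu t)\,\frac{dt}t,\qquad\nu:=(a\alpha+b\beta)\cdot\Lambda .
$$
If $a\alpha+b\beta=0$, the integral is $Z(x):=H(\chi,\chi)(x)$, a continuous function of $x$. In general the integral equals $\pi\ii\int\widehat{h_x}(\zeta)\sgn(\nu+\zeta)\,d\zeta$. As $\nu\to\pm\infty$ this tends to $\pm\pi\ii\,h_x(0)=\pm\pi\ii$, uniformly for $x\in I$.

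There are finitely many pairs $(\alpha,\beta)$. Applying \eqref{eq:lex} to $\gamma=a\alpha+b\beta$, we get
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}\ \sup_{x\in I}\bigl|H(f,g)(x)-W_\epsilon(x,x\Lambda)\bigr|=0,
\end{equation}
where
$$
W_\epsilon(x,\xi):=Z(x)\,A_0(P,P')(\xi)+\sum_{j=1}^D\epsilon_j\,H_j(P,P')(\xi).
$$

\medskip\noindent\emph{Step 2: the choice of signs.}
Let $(x,\xi)\in I\times\Omega$, and choose $j$ with $|H_j(P,P')(\xi)|\ge\tau/2$. Reversing $\epsilon_j$ changes $W_\epsilon(x,\xi)$ by a number of modulus at least $\tau$. So $|W_\epsilon(x,\xi)|\ge\tau/2$ for at least half of the sign vectors. By Fubini's theorem there is an $\epsilon$ such that $|W_\epsilon|\ge\tau/2$ on a subset of $I\times\T^D$ of measure at least $3/16$. We fix this $\epsilon$.

Apply \eqref{eq:equi} to a continuous function lying between the characteristic functions of $\{|W_\epsilon|\ge\tau/2\}$ and $\{|W_\epsilon|>\tau/3\}$. Together with \eqref{eq:limit}, this gives, for large $N$,
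$$
\bigl|\{x\in I:\ |H(f,g)(x)|>\tau/4\}\bigr|\ge1/8 .
$$

\medskip\noindent\emph{Step 3: back to characteristic functions.}
The functions $f,g,\one_E,\one_{E'}$ have $L^2$ norm at most $\sqrt2$. By \eqref{eq:close} and Theorem \ref{thm:LT} with $p=q=2$,
$$
\|H(\one_E,\one_{E'})-H(f,g)\|_1\le C_{a,b}\,\eta .
$$
If $\eta$ was chosen small enough, this difference exceeds $\tau/8$ in modulus only on a set of measure at most $1/16$. Hence $|H(\one_E,\one_{E'})|>\tau/8=\delta^2\mathcal L(1/\delta)$ on a subset of $I$ of measure at least $1/16$.

\medskip\noindent\emph{Step 4: the maximal function.}
For $j\in J$ put $r_j:=N^{-j-1/2}$ and
$$
S_j(f,g)(x):=\frac1{2r_j}\int_{-r_j}^{r_j}f(x+at)\,g(x+bt)\,dt .
$$
For $x\in I$ and large $N$ the cutoff $\chi$ equals $1$ in this integral. The pair $(\alpha,\beta)$ is then multiplied by $\sin(2\pi\nu r_j)/(2\pi\nu r_j)$. By \eqref{eq:lex}, this factor tends to $1$ if $(\alpha,\beta)\in\Sigma_j$ and to $0$ otherwise. So \eqref{eq:Afourier} shows that $S_j(f,g)(x)-A_j(P,P')(x\Lambda)\to0$ uniformly on $I$.

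By \eqref{eq:poly} and \eqref{eq:equi}, for large $N$ we have $\max_{j\in J}S_j(f,g)>\tau/4$ on a subset of $I$ of measure at least $1/8$. Each $S_j$ maps $L^2\times L^2$ into $L^1$ with norm at most $1$, so \eqref{eq:close} gives
$$
\sum_{j\in J}\|S_j(\one_E,\one_{E'})-S_j(f,g)\|_1\le9\,\eta\,\#J .
$$
We conclude as in Step 3, since $M\ge S_j$ on nonnegative functions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The arguments are the same for $H$ and $M$.

(i) Put $\delta:=(2\lambda/\mathcal L(1/\lambda))^{1/2}$. For small $\lambda$ we have $\lambda\le\delta\le\sqrt\lambda$. Hence $\mathcal L(1/\delta)\ge\frac12\mathcal L(1/\lambda)$, that is, $\delta^2\mathcal L(1/\delta)\ge\lambda$. Theorem \ref{thm:main} gives
$$
\mathcal D(\lambda)\ge\frac{\sqrt\lambda}{48\,\delta}\ge\frac1{70}\sqrt{\mathcal L(1/\lambda)} .
$$

(ii) Take $\delta:=2^{-p'}$. The norm is at least
$$
\delta^2\mathcal L(1/\delta)\,(48\,\delta)^{-2/p}\ge48^{-2}\,\delta^{2/p'}\,\mathcal L(2^{p'})=96^{-2}\,p'\,C_0^{-1-\log^*p'} .
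$$

(iii) If $E$ has measure at most $3\delta$, the definition of the Orlicz norm gives
\begin{equation}\label{eq:orlicz}
\|\one_E\|_{L\log^\sigma L}\le C\,\delta\,(\log(1/\delta))^\sigma .
\end{equation}
A bound as in (iii) would thus imply $\mathcal L(1/\delta)\le C(\log(1/\delta))^{\sigma+\sigma'}$ for all small $\delta$. This is false when $\sigma+\sigma'<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
We write $B_n(f,g)$ for the average in the statement, and use the same notation for the shift on $\Z$.

\medskip\noindent\emph{Step 1: the integers.}
Define $\Theta\in\T^D$ by $\Theta_l:=N^{-2(D+1-l)}$, and put $n_j:=N^{2(D-j)+1}$. The sequence $(y\Theta)_{y\in\Z}$ has period $N^{2D}$. For a fixed $\gamma\ne0$ and large $N$ we have $0<|\gamma\cdot\Theta|<1/2$, so $e(y\gamma\cdot\Theta)$ has mean zero over a period. As in \eqref{eq:equi}, the mean of $\Phi(y\Theta)$ over a period tends to $\int\Phi$ for every Riemann integrable $\Phi$.

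Let $\nu:=(a\alpha+b\beta)\cdot\Theta$. If $(\alpha,\beta)\in\Sigma_j$, then $n_j\nu=O(1/N)$. Otherwise $n_j|\nu|\ge N/2$ and $|\nu|<1/2$ for large $N$. Hence $n_j^{-1}\sum_{t=1}^{n_j}e(\nu t)$ tends to $1$ in the first case and to $0$ in the second. It follows that, uniformly in $y$,
$$
B_{n_j}\bigl(P(\cdot\,\Theta),P'(\cdot\,\Theta)\bigr)(y)-A_j(P,P')(y\Theta)\longrightarrow0 .
$$

Let $E:=\{y\in\Z:y\Theta\in\bE\}$ and $E':=\{y\in\Z:y\Theta\in\bE'\}$. Each $B_n$ maps $L^2\times L^2$ into $L^1$ with norm at most $1$ on $\Z/N^{2D}\Z$. We may therefore repeat Step 4 of the proof of Theorem \ref{thm:main}, starting from the set $\Omega$ of measure at least $3/8$. For $\eta$ small and then $N$ large, the periodic sets $E$ and $E'$ have density at most $2\delta$, and
$$
\max_{j\in J}B_{n_j}(\one_E,\one_{E'})>\delta^2\mathcal L(1/\delta)
$$
on a periodic set of density at least $1/4$.

\medskip\noindent\emph{Step 2: the system $(X,\mu,T)$.}
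The transformation $T$ is aperiodic. Rokhlin's lemma provides a tower of measure at least $3/4$ whose height is an arbitrarily large multiple of $N^{2D}$. Let $E_\delta$ and $E'_\delta$ be the unions of the levels whose indices belong to $E$ and to $E'$. Their measures are at most $2\delta$. On the levels at distance more than $(|a|+|b|)\max_{j\in J}n_j$ from both ends, the averages $B_{n_j}$ coincide with those on $\Z$. If the tower is high enough, we obtain
\begin{equation}\label{eq:ergsets}
\mu\Bigl\{\sup_nB_n(\one_{E_\delta},\one_{E'_\delta})>\delta^2\mathcal L(1/\delta)\Bigr\}\ge\frac18 .
\end{equation}

\medskip\noindent\emph{Step 3: summation.}
For $m\ge7$ let $\delta_m:=2^{-2^m}$, and define
$$
f_0:=\sum_{m\ge7}\frac{\one_{E_{\delta_m}}}{m^2\,2^{m\sigma}\,\delta_m},\qquad
g_0:=\sum_{m\ge7}\frac{\one_{E'_{\delta_m}}}{m^2\,2^{m\sigma'}\,\delta_m}.
$$
By \eqref{eq:orlicz}, $f_0\in L\log^\sigma L$ and $g_0\in L\log^{\sigma'}L$. All the terms are nonnegative, so on the set \eqref{eq:ergsets} with $\delta=\delta_m$ we have
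$$
\sup_nB_n(f_0,g_0)\ge m^{-4}\,2^{-m(\sigma+\sigma')}\,\mathcal L(1/\delta_m)=2^{m(1-\sigma-\sigma')-o(m)} .
$$
The right side tends to infinity. The set $X_0$ of points belonging to infinitely many of these sets has measure at least $1/8$, and $\sup_nB_n(f_0,g_0)=\infty$ on $X_0$.

Finally, put
$$
f:=\sum_{l\in\Z}2^{-|l|}f_0\circ T^l,\qquad g:=\sum_{l\in\Z}2^{-|l|}g_0\circ T^l .
$$
These functions lie in the same Orlicz spaces, and $B_n(f,g)\ge4^{-|l|}B_n(f_0,g_0)\circ T^l$ for every $l$. So $\sup_nB_n(f,g)=\infty$ on $\bigcup_lT^{-l}X_0$, which has full measure by ergodicity. Each $B_n(f,g)$ is finite almost everywhere, so the upper limit is infinite almost everywhere.
\end{proof}

This completes the proofs. For the maximal function, no other arrangement of our blocks can gain more than one logarithm. Indeed, suppose there are $m$ blocks, each $\kappa_v$ comes before $\omega_v$, and the $s_v$ come last. The $2m+1$ averages $A_j(F,G)$ with $0\le j\le2m$ all have mean $1$, so their maximum has mean at most $2m+1$, while the product of the heights is at least $2^m$. One question thus remains open: is $\mathcal D(\lambda)=(\log(1/\lambda))^{1/2+o(1)}$ as $\lambda\to0$?

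\end{document}
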